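# An exact effective Lagrangian on the moduli space of flat connections and Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the non-trivial $\mathbf{SO}(3)$-bundle over a surface $\Sigma$, and shrink the first factor of $\Sigma\times S^1$ by $\varepsilon$. We identify the perturbed Yang–Mills connections of energy at most $e/\varepsilon$ with the closed orbits of a Lagrangian on the moduli space of flat connections. The identification preserves energy, Morse index and nullity. It needs no nondegeneracy assumption, so it covers the unperturbed equations. The constant $e$ can be any number below the least energy $e_0$ of a non-flat Yang–Mills connection on $\Sigma\times\mathbb R$. We prove that $0<e_0<\infty$, that the order $1/\varepsilon$ is optimal even without perturbation, and that in genus at least two the constant $e_0$ is optimal for the perturbed problem.

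## 1. Introduction

Since the work of Atiyah and Bott [1], flat connections over a surface have been studied through the Yang–Mills functional. Let $\Sigma$ be a closed oriented Riemannian surface of genus $g\ge1$ and $P\to\Sigma$ the non-trivial $\mathbf{SO}(3)$-bundle. The quotient $\mathcal M=\mathcal A_0(P)/\mathcal G_0(P)$ of the flat connections by the identity component of the gauge group is a compact connected manifold of dimension $6g-6$ (cf. [2]). We give it the $L^2$-metric.

A gauge invariant function $H_t$ on $\mathcal A(P)$, with $t\in S^1=\mathbb R/\mathbb Z$, defines two variational problems. The perturbed geodesics are the critical loops in $\mathcal M$ of
$$E^H(x)=\int_0^1\Big(\tfrac12|\dot x|^2-H_t(x)\Big)dt .$$
The perturbed Yang–Mills connections $\Xi=A+\Psi\,dt$ on $P\times S^1$, for the metric $\varepsilon^2g_\Sigma\oplus dt^2$, are the critical points of
$$\mathcal{YM}^{\varepsilon,H}(\Xi)=\int_0^1\Big(\frac1{2\varepsilon^2}\|F_A\|^2+\frac12\|\partial_tA-d_A\Psi\|^2-H_t(A)\Big)dt .$$
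Here $\|\cdot\|$ is the norm of $L^2(\Sigma)$. We write $\mathrm{Crit}^b$ for the critical points with value at most $b$, and $\mathcal G_0(P\times S^1)$ for the group of loops in $\mathcal G_0(P)$. Index and nullity are taken modulo gauge.

Janner [6] proved that the two sets of critical points are in bijection for small $\varepsilon$, provided that $b$ is a fixed regular value and all perturbed geodesics are nondegenerate. For $g\ge2$ this excludes $H=0$. We remove the nondegeneracy assumption and determine how fast $b$ may grow.

A degenerate geodesic may have no Yang–Mills connection near it (Proposition 8.2), so the energy $E^H$ has to be corrected. For a flat connection $A$ and a harmonic form $v\in T_{[A]}\mathcal M$, define the $2$-form $\omega(t,[A],v)$ by
$$d_Ad_A^*\omega=[v\wedge v]-d_A\nabla H_t(A),\tag{1.1}$$
where $\nabla H_t$ is the $L^2$-gradient. Using the product metric on $\Sigma\times\mathbb R$, put
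$$e_0:=\inf\Big\{\tfrac12\|F_\Xi\|^2_{L^2(\Sigma\times\mathbb R)}\ :\ \Xi\text{ is a non-flat Yang–Mills connection on }P\times\mathbb R\Big\}.$$
The perturbations we allow are called admissible (Definition 2.1). This is only a regularity condition, and $H=0$ satisfies it.

**Theorem 1.1.** *Let $H$ be admissible and $k\ge3$. There are a constant $c$ and, for all small $\varepsilon>0$, a Lagrangian $L^\varepsilon\in C^k(S^1\times T\mathcal M)$, uniformly convex in $v$, with*
$$L^\varepsilon=\tfrac12|v|^2-H_t(x)-\tfrac{\varepsilon^2}2\|\omega(t,x,v)\|^2+R^\varepsilon,\qquad|\nabla_{t,x}^i\partial_v^jR^\varepsilon|\le c\,\varepsilon^4(1+|v|)^{6-j}\tag{1.2}$$
*for $i+j\le k$, such that the following holds. For every $0<e<e_0$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and every $b\le e/\varepsilon$, there is a bijection*
$$\mathcal T^\varepsilon:\mathrm{Crit}^b_{L^\varepsilon}\to\mathrm{Crit}^b_{\mathcal{YM}^{\varepsilon,H}}/\mathcal G_0(P\times S^1).$$
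*Here $\mathrm{Crit}^b_{L^\varepsilon}$ refers to the action $\int_0^1L^\varepsilon(t,x,\dot x)\,dt$ of loops. The map $\mathcal T^\varepsilon$ preserves the critical value, the Morse index and the nullity. If $\mathcal T^\varepsilon(x)=[A+\Psi dt]$, then each $x(t)$ has a flat representative $A_x(t)$ with*
$$\|A(t)-A_x(t)\|_{W^{2,2}(\Sigma)}\le c\,\varepsilon^2(1+|b|).\tag{1.3}$$

By (1.3), all these connections satisfy $\sup_t\|F_{A(t)}\|=O(\varepsilon)$. We say that the correspondence *fails at the level $e$* if there are $\varepsilon_\nu\to0$ and connections
$$A_\nu+\Psi_\nu dt\in\mathrm{Crit}^{e/\varepsilon_\nu}_{\mathcal{YM}^{\varepsilon_\nu,H}}\qquad\text{with}\qquad\inf_\nu\sup_t\|F_{A_\nu(t)}\|>0 .$$

**Theorem 1.2.**

1. *We have $0<e_0<\infty$. In particular, $P\times\mathbb R$ carries a non-flat Yang–Mills connection of finite energy.*
2. *For $H=0$ the correspondence fails at some finite level $e_1$.*
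3. *If $g\ge2$ and $e>e_0$, there is an admissible $H$ for which it fails at the level $e$.*

For the particular perturbation $H=0$ we only show that the optimal constant lies in $[e_0,e_1]$. We do not know whether it equals $e_0$.

**The results of Hong and Janner.** Hong [5] constructed Yang–Mills connections near a harmonic map into $\mathcal M$ whose Jacobi operator is invertible. For loops, Janner [6] added uniqueness, surjectivity and the equality of the indices. In [7] he also compared the gradient flows, for fixed $b$ and under a Morse–Smale assumption. The bijection and the index formula of [6] follow from Theorem 1.1 (Corollary 8.1). The form $\omega$ already appears in [6], in the first approximation of the connection. For a related finite-dimensional problem, Malchiodi [9] proved the existence of slow periodic orbits converging to closed geodesics.

**Outline.** After the preliminaries, Section 3 writes the Yang–Mills equations as an ill-posed dynamical system along the circle, an idea due to Kirchgässner [8]. Section 4 contains the linear estimates. In Section 5 we construct a centre manifold along all of $\mathcal M$, in the spirit of Sacker [13] and Fenichel [4], and we obtain $L^\varepsilon$ by Moser's argument [11]. That variational structures descend to centre manifolds near an equilibrium is the subject of Mielke's book [10]. Section 6 gives the a priori estimates, Section 7 compares the indices, and Section 8 proves Theorem 1.1. Theorem 1.2 is proved in Section 9, using Struwe's monotonicity trick [14].

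## 2. Preliminaries

We write $\|\cdot\|_j$ for the $W^{j,2}(\Sigma)$-norm formed with the connection at hand. Constants $c$ may change from line to line. They do not depend on $\varepsilon$, on the period, or on the small numbers $\delta$.

Let $A_0$ be flat, $x=[A_0]$ and $d_0=d_{A_0}$. The group $\mathcal G_0(P)$ acts freely on $\mathcal A_0(P)$, the operator $\Delta=d_0^*d_0$ is invertible on $0$-forms, and $T_x\mathcal M$ is the space of harmonic $1$-forms (cf. [2]). With $\pi$ the harmonic projection, every $1$-form splits as
$$\alpha=\pi\alpha+d_0G_1\alpha+*d_0G_2\alpha,\qquad G_1=\Delta^{-1}d_0^*,\quad G_2=-\Delta^{-1}{*d_0}.\tag{2.1}$$

Spaces of $0$-forms define vector bundles over $\mathcal M$ associated with $\mathcal A_0(P)\to\mathcal M$. A lift $A_0(s)$ of a path is *horizontal* if $\partial_sA_0$ is harmonic. Along such a lift the covariant derivative $D_s$ is $\partial_s$ on these bundles, and the Levi-Civita derivative on $T\mathcal M$ is $D_s=\pi\partial_s$. Let $E\to\mathcal M$ be the Hilbert bundle of pairs of $0$-forms
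$$u=(\gamma,\sigma)\in W^{3,2}\times W^{2,2},\qquad|u|^2:=\|d_0\Delta\gamma\|^2+\|\Delta\sigma\|^2 .$$

The *phase space* $\mathcal P$ consists of the pairs $(A,B)\in\mathcal A^{2,2}(P)\times W^{1,2}$ with $\|F_A\|_1$ small and $d_A^*B=0$, modulo the Sobolev completion of $\mathcal G_0(P)$. By Lemma A.1 and (2.1) we can write
$$A=A_0+y,\quad y=*d_0\gamma,\qquad B=v+*d_0\sigma+d_0\phi,\quad v\in T_x\mathcal M.\tag{2.2}$$
The constraint $d_A^*B=0$ reads $\Delta\phi=*[y\wedge*B]$, and it determines $\phi\in W^{3,2}$ by a Neumann series. Hence $(x,v,u)$ are coordinates on $\mathcal P$. The canonical $1$-form $\lambda=\langle B,dA\rangle$ vanishes on gauge directions, and
$$\lambda=\langle v,dx\rangle+\langle B,*[dx,\gamma]\rangle+\langle\Delta\sigma,D\gamma\rangle.\tag{2.3}$$

**Definition 2.1.** A smooth, bounded, $\mathcal G_0(P)$-invariant function $H$ on $S^1\times\mathcal A^{1,2}(P)$ is *admissible* if:

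- (H1) $\|\nabla H_t(A)\|\le c(1+\|d_A^*F_A\|)$ for all smooth $A$;
- (H2) for some $\delta_H>0$ and all $j\ge1$, $\nabla H$ is a smooth map from $S^1\times\{A\in\mathcal A^{j,2}(P):\|F_A\|<\delta_H\}$ to $W^{j,2}$.

Both kinds of perturbation in [6, §4] are of this type. Holonomy perturbations have bounded gradient, and parallel transport along a family of loops depends smoothly on the connection in $W^{j,2}$. For the second kind, the cut-off in $\|F_A\|^2$ adds a bounded multiple of $d_A^*F_A$ to the gradient.

The next lemma provides the perturbations used in our examples. Fix a cut-off function $\chi_0$ that equals $1$ near $0$ and has small support.

**Lemma 2.2.** *Let $a$ be a smooth function and $\eta$ a smooth section of the bundle of smooth $0$-forms, both over $S^1\times\mathcal M$. Then*
$$H_t(A)=\chi_0(\|F_A\|^2)\big(a_t(x)+\langle\eta_t(x),\gamma\rangle\big)\tag{2.4}$$
*is admissible. For small $\|F_A\|$ its gradient is the form $B$ in (2.2) determined by $d_A^*B=0$ and*
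$$\Delta\sigma=\eta_t,\qquad\langle v,dx\rangle+\langle B,*[dx,\gamma]\rangle=da_t+\langle D\eta_t,\gamma\rangle.\tag{2.5}$$

*Proof.* Comparing the differential of $a_t+\langle\eta_t,\gamma\rangle$ with (2.3) gives (2.5). Together with the constraint, this is a linear system for $(v,\sigma,\phi)$. When $\|y\|_1$ is small, it is a small perturbation of the system at $\gamma=0$. Its solution $B$ is bounded in $L^2$, and by elliptic regularity it depends smoothly on $A\in\mathcal A^{j,2}$ in $W^{j,2}$. The cut-off contributes a bounded multiple of $d_A^*F_A$. ∎

We use two classical results.

**(U) Uhlenbeck compactness** (cf. [15]). On a closed manifold of dimension at most $3$, or on $\Sigma\times\mathbb R$, consider connections whose curvatures are bounded in $L^p_{loc}$, where $2\le p<\infty$. Modulo gauge, a subsequence converges weakly in $W^{1,p}_{loc}$. If the connections are Yang–Mills, the convergence can be taken in $C^\infty_{loc}$. Weak Yang–Mills connections are smooth modulo gauge.

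**(R) The heat flow** (Råde [12]). On a closed $3$-manifold, the flow $\partial_\tau\Xi=-d_\Xi^*F_\Xi$ with smooth initial value has a unique smooth solution for all $\tau\ge0$. On bounded time intervals it depends continuously on the initial value. This continuity holds in $C^\infty$, by the usual reduction to a parabolic equation.

## 3. Perturbed Yang–Mills connections

Put $s=t/\varepsilon$ and $T=1/\varepsilon$, and let $Y_T=\Sigma\times\mathbb R/T\mathbb Z$ carry the product metric. In Sections 3–7 a dot denotes $\partial_s$. We write $\Xi=A+\Psi ds$ and $\nabla_s=\partial_s+[\Psi,\cdot\,]$. Then
$$\mathcal S(\Xi):=\varepsilon\,\mathcal{YM}^{\varepsilon,H}(\Xi)=\tfrac12\|F_\Xi\|_{L^2(Y_T)}^2-\varepsilon^2\int_0^TH_{\varepsilon s}(A)\,ds.\tag{3.1}$$
The critical points solve $d_\Xi^*F_\Xi=\varepsilon^2\nabla H_t(A)$, that is,
$$\partial_sA-d_A\Psi=B,\qquad\nabla_sB=d_A^*F_A-\varepsilon^2\nabla H_t(A),\qquad d_A^*B=0.\tag{3.2}$$
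We measure the size of a solution by
$$\mu(\Xi):=\sup_s\big(\|F_A\|_1+\|B\|_1\big).$$

If $\sup_s\|F_A\|<\delta_H$ and $\Xi\in W^{j,2}(Y_T)$ with $j\ge2$, then (H2) gives $\nabla H_t(A)\in W^{j-1,2}(Y_T)$. The usual bootstrap in Coulomb gauge therefore shows that solutions in $\mathcal P$ are smooth modulo gauge.

We make (3.2) autonomous by adding $\dot t=\varepsilon$ and $\dot\varepsilon=0$, and we allow $\varepsilon\le0$. Put
$$z=(v,\varepsilon),\qquad m=(t,x,z)\in M:=S^1\times T\mathcal M\times\mathbb R,$$
and pull $E$ back to $M$. The symbol $O_n$ denotes a quantity that vanishes to order $n$ at $(z,u)=0$, or at $z=0$ if it does not depend on $u$. Let $\omega_\varepsilon(t,x,v)=\varepsilon^2\omega(t,x,v/\varepsilon)$. This is a homogeneous quadratic polynomial in $z$.

**Lemma 3.1.** *Near $(z,u)=0$ the equations (3.2) modulo gauge are equivalent to*
$$\dot m=f(m,u),\qquad D_su=\Lambda u+N(m,u),\qquad\Lambda(\gamma,\sigma):=(\sigma,\Delta\gamma).\tag{3.3}$$
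*Here $f$ is smooth, and $N$ is smooth with values in $E$. Moreover*
$$\dot x=v+O_2,\qquad D_sv=O_2,\qquad N=O_2,\qquad N(m,0)=(0,-{*\omega_\varepsilon}).$$
*The involution $\iota:(z,\sigma)\mapsto(-z,-\sigma)$ reverses (3.3).*

A solution $u$ is understood to be continuous in $E$ and continuously differentiable in $W^{2,2}\times W^{1,2}$.

*Proof.* Choose a gauge in which $A_0(s)$ is horizontal, and put $n_1=[y,\Psi]-*[\dot x,\gamma]$. By (2.1), the first equation of (3.2) is equivalent to
$$\dot x=v+\pi n_1,\qquad\Psi=-\phi-G_1n_1,\qquad\dot\gamma=\sigma+G_2n_1.$$
For small $\gamma$ the first two equations determine $(\dot x,\Psi)\in T_x\mathcal M\times W^{3,2}$ as a smooth function of $(m,u)$. Both $\Psi\in W^{3,2}$ and $n_1\in W^{2,2}$ are $O_2$.

Since $W^{2,2}\cdot W^{1,2}\subset W^{1,2}$, the form
$$n_2=d_A^*F_A-*d_0\Delta\gamma-[\Psi,B]-*[\dot x,\sigma]-[\dot x,\phi]-\varepsilon^2\nabla H_t(A)$$
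is smooth and $O_2$ with values in $W^{1,2}$. Differentiating $d_0v=0$ gives $d_0\partial_sv=-[\dot x\wedge v]$. Applying $\pi$ and $G_2$ to the second equation of (3.2), we obtain
$$D_sv=\pi n_2,\qquad\dot\sigma=\Delta\gamma-\Delta^{-1}{*[\dot x\wedge v]}+G_2n_2 .$$

The remaining component holds automatically. Indeed, $d_A^*$ annihilates both sides of the second equation, because $d_A^*\nabla_sB=\nabla_sd_A^*B=0$ and the right side is the gradient of an invariant function. If the two sides differ by $d_0\theta$, then $d_A^*d_0\theta=0$, so $\theta=0$.

The formula for $N(m,0)$ follows by setting $u=0$. The symmetry is $(s,B,\Psi,\varepsilon)\mapsto(-s,-B,-\Psi,-\varepsilon)$. ∎

## 4. Linear estimates

The operator $\Lambda$ is self-adjoint on each fibre of $E$. Its spectrum avoids an interval $(-2\kappa,2\kappa)$, with $\kappa>0$ independent of $x$.

**Lemma 4.1.** *There are $\delta,c>0$ such that the following holds. Let $D_su=\Lambda u+r$ along a path with $|\dot x|\le\delta$, where $r$ is continuous in $E$.*

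1. *If $x$ and $u$ are $T$-periodic, then $\int_0^T|u|^2\le c\int_0^T|r|^2$.*
2. *If $|r|\le\delta|u|$ and $u$ is bounded on $[0,\infty)$, then $\int_s^\infty|u|^2$ decays exponentially. The same holds on $(-\infty,0]$.*
3. *If $|r|\le\delta|u|$ and $u$ is bounded on $\mathbb R$, then $u=0$.*

*Proof.* The function $\ell=\langle\Delta\gamma,\Delta\sigma\rangle$ satisfies $|\ell|\le c|u|^2$ and
$$\dot\ell=|u|^2+O\big(|\dot x||u|^2+|r||u|\big)\ge\tfrac12|u|^2-c|r|^2 .$$
Integration over a period proves (1). If $|r|\le\delta|u|$, then $\dot\ell\ge\frac14|u|^2\ge c^{-1}|\ell|$. So a positive value of $\ell$ grows exponentially forwards, and a negative value grows exponentially backwards. This proves (3). In case (2) it shows that $\ell\le0$, that $|\ell|$ decays exponentially, and that $\int_s^\infty|u|^2\le4|\ell(s)|$. ∎

**Lemma 4.2.** *For every $n\ge2$ and every compact $M_0\subset M$ there are $\delta,c>0$ such that the following holds. Let $X$ be a vector field with $\|X\|_{C^n}\le\delta$ and $w$ a $C^j$-section of $E$, $1\le j\le n$, both supported in $M_0$. Then*
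$$D_Xh-\Lambda h=w$$
*has a unique $C^1$-solution supported in $M_0$. It satisfies $\|h\|_{C^i}\le c\|w\|_{C^i}$ for $0\le i\le j$.*

*Proof.* Uniqueness is Lemma 4.1(3) along the orbits of $X$. For existence, define on each fibre
$$G(s)=e^{s\Lambda}\mathbf 1_{(-\infty,0)}(\Lambda)\quad(s>0),\qquad G(s)=-e^{s\Lambda}\mathbf 1_{(0,\infty)}(\Lambda)\quad(s<0).$$
Then $(\partial_s-\Lambda)G$ is the Dirac mass at $0$ times the identity.

We claim that $\|D^iG(s)\|\le c_ie^{-\kappa|s|}$ in operator norm. For $i=0$ this is the spectral theorem. For $s>0$, $G(s)$ is the Cauchy integral of $e^{\zeta s}(\zeta-\Lambda)^{-1}$ along the rays $-\kappa+\mathbb R_+e^{\pm3\pi\sqrt{-1}/4}$. On these rays the resolvent is $O(|\zeta|^{-1})$. In a local trivialisation all $x$-derivatives of $\Lambda$ are bounded on $E$, because those of $\Delta$ have order at most one. Hence all $x$-derivatives of the resolvent are $O(|\zeta|^{-2})$, which gives the claim. The case $s<0$ is symmetric.

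Let $\varphi^X_s$ be the flow of $X$, and let $(U(s)w)(m)$ be the parallel transport of $w(\varphi^X_{-s}m)$ to $m$. Since $X/\delta$ is bounded in $C^n$, the operators $U(s)$ are uniformly bounded on $C^i$ for $|s|\le1/\delta$ and $i\le n$. The group law then gives $\|U(s)\|\le ce^{c\delta|s|}$. Also $D_XU(s)w=-\partial_sU(s)w$.

Thus $Rw=\int G(s)U(s)w\,ds$ defines a bounded operator on $C^i$ for small $\delta$. An integration by parts gives
$$(D_X-\Lambda)Rw=w+\mathcal Ew,\qquad\mathcal Ew:=\int(D_XG(s))U(s)w\,ds .$$
The operator $\mathcal E$ has norm at most $c\delta$ on each $C^i$, $i\le n$. So $h=R(1+\mathcal E)^{-1}w$ is the required solution. ∎

## 5. The map $\mathcal T^\varepsilon$ between the critical points

**Theorem 5.1 (Centre manifold).** *For every $n\ge4$ there is a $C^n$-section $h=(\gamma,\sigma)$ of $E$, defined near $\{z=0\}$, whose graph is locally invariant under (3.3) and invariant under $\iota$. It satisfies*
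$$\gamma=\Delta^{-1}{*\omega_\varepsilon}+O_4,\qquad\sigma=O_3.\tag{5.1}$$
*Every solution of (3.3) on $\mathbb R$ with $\sup(|z|+|u|)$ sufficiently small lies on this graph.*

*Proof.* **Step 1.** *There is a solution of*
$$D_{f(\cdot,h)}h-\Lambda h=N(\cdot,h).\tag{5.2}$$

Replace $(z,u)$ by $(\rho z,\rho u)$, and multiply the rescaled $f$ and $N$ by a cut-off function of $|z|$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. By Lemma 3.1, the new $f$ and $N$ have $C^{n+2}$-norm at most $c\rho$ on $\{|u|\le1\}$.

Put $h_0=0$ and $X_i=f(\cdot,h_i)$. Define $h_{i+1}$ by
$$(D_{X_i}-\Lambda)h_{i+1}=N(\cdot,h_i).$$
For small $\rho$, Lemma 4.2 gives inductively $\|h_i\|_{C^{n+1}}\le c\rho\le1$. Moreover
$$(D_{X_i}-\Lambda)(h_{i+1}-h_i)=N(\cdot,h_i)-N(\cdot,h_{i-1})-D_{X_i-X_{i-1}}h_i ,$$
so $\|h_{i+1}-h_i\|_{C^0}\le c\rho\|h_i-h_{i-1}\|_{C^0}$. By interpolation the sequence converges in $C^n$. We fix $\rho$ and undo the scaling. The limit solves (5.2) for $|z|<\rho$, and (5.2) says that its graph is invariant.

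**Step 2.** *The expansion (5.1) holds.*

By induction, each $h_i$ vanishes on $\{z=0\}$. By induction and uniqueness, its graph is $\iota$-invariant. So $h=O_1$, $\gamma$ is even in $z$, and $\sigma$ is odd in $z$.

The vector field $f(\cdot,h)$ is $O_1$ in the directions of $(t,x)$ and $O_2$ in the directions of $z$. Hence $D_{f(\cdot,h)}$ raises the order of vanishing by one. Now (5.2) gives $h=O_2$, and so $\sigma=O_3$ by parity. The second component of (5.2) gives $\Delta\gamma=*\omega_\varepsilon+O_3$, and parity improves the error to $O_4$.

**Step 3.** *Small solutions lie on the graph.*

The difference $w=u-h(m)$ satisfies
$$D_sw=\Lambda w+\tilde N(m,w),\qquad\tilde N=N(m,h+w)-N(m,h)-D_{f(m,h+w)-f(m,h)}h.\tag{5.3}$$
Here $\tilde N(m,0)=0$ and $|\partial_w\tilde N|\le c(|z|+|w|)$. Lemma 4.1(3) gives $w=0$. ∎

**Theorem 5.2 (Effective Lagrangian).** *There is a $C^{k+6}$-function*
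$$\mathcal L(t,x,v,\varepsilon)=\tfrac12|v|^2-\varepsilon^2H_t(x)-\tfrac12\|\omega_\varepsilon\|^2+O_6\tag{5.4}$$
*near $\{z=0\}$ with the following property. For every small $\delta>0$ there is $\delta'\in(0,\delta)$ such that, for $0<\varepsilon\le\delta'$, there is an injective map $\mathcal T^\varepsilon$ from the $T$-periodic extremals of $\mathcal L(\varepsilon s,x,\dot x,\varepsilon)$ with $|\dot x|\le\delta$ to the gauge classes of $T$-periodic solutions of (3.2). It preserves the action, and its image contains every solution with $\mu\le\delta'$. Modulo gauge, the $W^{2,2}$-distance between $A(s)$ and $x(s)$ is at most $c(\varepsilon^2+|\dot x(s)|^2)$.*

*Proof.* The construction loses a bounded number of derivatives, so we take $n$ large in Theorem 5.1.

**Step 1.** *The equations are Hamiltonian.*

Put
$$\mathcal H=\tfrac12\|B\|^2-\tfrac12\|F_A\|^2+\varepsilon^2H_t(A),\qquad\Theta=\lambda-\mathcal H\,ds .$$
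For a variation $(\alpha,\beta)$ of $(A,B)$, the linearised constraint gives $\langle\beta,d_A\Psi\rangle+\langle[\Psi,B],\alpha\rangle=0$. The first variation of $\int\Theta$ is therefore
$$\int\Big(\langle\beta,\ \partial_sA-d_A\Psi-B\rangle-\langle\alpha,\ \nabla_sB-d_A^*F_A+\varepsilon^2\nabla H_t(A)\rangle\Big)ds.\tag{5.5}$$
So the solutions of (3.2) are extremals of $\int\Theta$. On a periodic solution, $\oint\Theta=\mathcal S$.

**Step 2.** *The restriction of $\Theta$ to the graph can be put in standard form.*

We treat $\varepsilon$ as a parameter. Let $\lambda_0=\langle v,dx\rangle$ be the canonical form of $T\mathcal M\cong T^*\mathcal M$. On the graph, $\phi=O_3$ and $B=v+O_3$. By (2.3) and (5.1), the pull-back of $\lambda$ is $\lambda_0+\lambda'$ with
$$\lambda'=\langle v,*[dx,\gamma]\rangle+O_4=O_3 .$$

Put $\lambda_\tau=\lambda_0+\tau\lambda'$ for $0\le\tau\le1$. For small $z$ the forms $d\lambda_\tau$ are symplectic on the slices $\{t=\mathrm{const}\}$. Define $V_\tau$, tangent to the slices, by requiring $d\lambda_\tau(V_\tau,\cdot)=-\lambda'$ on them. Then $V_\tau=O_3$, so its flow $\varphi_\tau$ exists near $z=0$ and equals the identity up to $O_3$. Cartan's formula gives
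$$\frac d{d\tau}\varphi_\tau^*\lambda_\tau=\varphi_\tau^*\Big(\big(\lambda'(\partial_t)+d\lambda_\tau(V_\tau,\partial_t)\big)dt+d\big(\lambda_\tau(V_\tau)\big)\Big).$$
Hence $\varphi_1^*\lambda_1=\lambda_0+\vartheta\,dt+dS$ for functions $S$ and $\vartheta=O_4$.

Let $\Phi$ be $\varphi_1$ followed by the embedding of the graph. Since $dt=\varepsilon\,ds$,
$$\Phi^*\Theta=\lambda_0-K\,ds+dS,\qquad K:=\mathcal H\circ\Phi-\varepsilon\vartheta.\tag{5.6}$$
Through each point of the graph passes a solution of (3.3) that stays in the graph. By Step 1 it is an extremal of the restriction of $\Theta$. By (5.6), $\Phi$ therefore conjugates the Hamiltonian flow of $K$ to the flow on the graph.

**Step 3.** *We have $K=\frac12|v|^2+\varepsilon^2H_t(x)+\frac12\|\omega_\varepsilon\|^2+O_6$.*

On the graph,
$$\mathcal H=\tfrac12|v|^2+\varepsilon^2H_t(x)+\varepsilon^2\langle\nabla H_t(A_0),*d_0\gamma\rangle-\tfrac12\|\Delta\gamma\|^2+O_5 .$$
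Up to $O_4$, the field $V_\tau$ is the vertical vector dual to $-\langle v,*[\,\cdot\,,\gamma]\rangle$. So composition with $\varphi_1$ adds $-\langle v,*[v,\gamma]\rangle=\langle*[v\wedge v],\gamma\rangle$, up to $O_5$. Also $\langle\nabla H_t,*d_0\gamma\rangle=-\langle*d_0\nabla H_t,\gamma\rangle$. By (1.1) and (5.1), the quartic terms add up to
$$\langle*\omega_\varepsilon,\Delta\gamma\rangle-\tfrac12\|\Delta\gamma\|^2=\tfrac12\|\omega_\varepsilon\|^2+O_6 .$$
Finally, $\iota$ changes the sign of $\lambda_\tau$. So it commutes with $\varphi_\tau$, and $\vartheta$ is odd in $z$. Thus $K$ is even in $z$ and has no term of degree five.

**Step 4.** *Definition of $\mathcal T^\varepsilon$.*

Let $\mathcal L$ be the fibrewise Legendre transform of $K$. It is even in $z$, and Step 3 gives (5.4). A $T$-periodic extremal $x$ gives a periodic orbit of $K$, which $\Phi$ maps to a periodic solution in $\mathcal P$.

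Since $\mathcal G_0(P)$ is connected and acts freely near $\mathcal A_0(P)$, this solution lifts to a loop $(A,B)$, uniquely up to a loop of gauge transformations. The first equation of (3.2) determines $\Psi$. We put $\mathcal T^\varepsilon(x)=[A+\Psi ds]$.

The map is injective because $\Phi$ is, and it preserves the action by (5.6). The distance estimate follows from $h=O_2$ and $\varphi_1=\mathrm{id}+O_3$. By Lemma A.1, a solution with $\mu\le\delta'$ has $|z|+|u|\le c\delta'$. For small $\delta'$ it lies on the graph by Theorem 5.1, and it comes from an extremal with $|\dot x|\le\delta$. ∎

*Remark 5.3.* If $H=0$, the variables $t$ and $\varepsilon$ can be omitted. A single autonomous Lagrangian on $T\mathcal M$ then describes all Yang–Mills connections on $\Sigma\times\mathbb R$ with small $\mu$, periodic or not.

## 6. A priori estimates for the perturbed Yang–Mills connections

**Lemma 6.1.** *For every $C$ there is $c$ such that each connection on $Y_T$, $T\ge1$, with $\|F_\Xi\|_{L^2}\le C$ satisfies*
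$$\sup_s\|F_\Xi(s)\|+\|F_\Xi\|_{L^6}+\|\nabla_\Xi F_\Xi\|_{L^2}\le c\big(\|F_\Xi\|_{L^2}+\|d_\Xi^*F_\Xi\|_{L^2}\big).$$

*Proof.* Write $F=F_\Xi$ and $I=\|F\|_{L^2}+\|\nabla_\Xi F\|_{L^2}$. The Kato, Sobolev and trace inequalities bound the left side by $cI$, uniformly in $T$. The Bianchi identity and the Weitzenböck formula give
$$I^2\le c\big(\|d_\Xi^*F\|_{L^2}^2+\|F\|_{L^2}^2+\|F\|_{L^3}^3\big).$$
By interpolation, $c\|F\|_{L^3}^3\le c'\|F\|_{L^2}^{3/2}I^{3/2}\le\frac12I^2+c''\|F\|_{L^2}^6$. ∎

**Theorem 6.2.** *Let $\Xi_\nu$ be critical points of (3.1) with $\varepsilon_\nu\to0$, $\mathcal S(\Xi_\nu)\le e<\infty$ and $\inf_\nu\mu(\Xi_\nu)>0$. Then $e\ge e_0$, and $\sup_s\|F_{A_\nu(s)}\|$ is bounded away from $0$ along a subsequence.*

*Proof.* We omit the index $\nu$ where possible.

**Step 1.** *Translates converge to Yang–Mills connections.*

Since $H$ is bounded, $\frac12\|F_\Xi\|^2_{L^2}\le e+c\varepsilon$. By (H1),
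$$\|d_\Xi^*F_\Xi\|_{L^2}\le c\varepsilon^2\big(T^{1/2}+\|\nabla_\Xi F_\Xi\|_{L^2}\big).$$
We insert this in Lemma 6.1 and absorb the last term. It follows that $\|F_\Xi\|_{L^6}$ and $\|\nabla_\Xi F_\Xi\|_{L^2}$ are bounded, and that $\|d_\Xi^*F_\Xi\|_{L^2}\to0$.

Lift the connections to $\Sigma\times\mathbb R$ and translate them by arbitrary amounts $s_\nu$. By (U), modulo gauge a subsequence converges weakly in $W^{1,6}_{loc}$, hence locally uniformly. The limit is a Yang–Mills connection of energy at most $e$. In this gauge the curvatures are bounded in $W^{1,2}_{loc}$, so they converge in $C^0_{loc}(\mathbb R,L^2(\Sigma))$.

**Step 2.** *Some limit is not flat.*

Suppose that all limits are flat. Then $\sup_s\|F_{\Xi_\nu}(s)\|\to0$. By (H2) with $j=1$, Lemma A.1 and the compactness of $\mathcal M$, for large $\nu$ we have
$$\|d_A\nabla H_t(A)\|+\|(\partial_t\nabla H_t)(A)\|\le c,\qquad\|\nabla^2H_t(A)\alpha\|\le c\|\alpha\|_1.\tag{6.1}$$
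Gauge equivariance gives $\nabla_s(\nabla H_t(A))=\varepsilon(\partial_t\nabla H_t)(A)+\nabla^2H_t(A)B$. So $d_\Xi d_\Xi^*F_\Xi$ is bounded in $L^2(Y_T)$. Since $F_\Xi$ is bounded in $L^4$, the Weitzenböck formula bounds $\nabla_\Xi^*\nabla_\Xi F_\Xi$ in $L^2$.

In the gauge of Step 1 the connections are bounded in $W^{1,6}_{loc}$. Interior estimates therefore bound the curvatures in $W^{2,2}_{loc}$. This space embeds compactly into $C^0_{loc}(\mathbb R,W^{1,2}(\Sigma))$, where the curvatures consequently tend to $0$. As the translations were arbitrary, $\mu(\Xi_\nu)\to0$. This contradicts the hypothesis.

A non-flat limit gives $e\ge e_0$. By the identity in the next lemma it has $F_{A(s)}\ne0$ for some $s$, which proves the last assertion. ∎

**Lemma 6.3.** *Let $\Xi$ be a Yang–Mills connection of finite energy on $P\times\mathbb R$. Then $\|B(s)\|=\|F_{A(s)}\|$ for all $s$. In the gauge $\Psi=0$, $A(s)$ converges to flat connections $A_\pm$ as $s\to\pm\infty$, exponentially with all derivatives. Moreover $e_0>0$.*

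*Proof.* By (3.2), $\|B\|^2-\|F_A\|^2$ is constant. It is integrable, so it vanishes.

By (U), $\|F_A\|_1+\|B\|_1$ tends to $0$ at both ends. There $\Xi$ solves (3.3) with $\varepsilon=0$. Since $|v|\le\|B\|=\|F_A\|\le c|u|$, we have $|N|\le c|u|^2$. By Lemma 4.1(2), the energy on $\Sigma\times[s,s+1]$ decays exponentially as $|s|\to\infty$.

By (U), the linear elliptic system $d_\Xi F=0=d_\Xi^*F$ has uniformly bounded coefficients in suitable local gauges. Hence all covariant derivatives of $F_\Xi$ decay exponentially. The convergence follows by integrating $\partial_sA=B$, inductively in the number of derivatives.

If the total energy is small, (U) shows that $\mu(\Xi)$ is small. Then Lemma 4.1(3) gives $u=0$, so $v=0$ and $\Xi$ is flat. ∎

## 7. The Morse index

**Theorem 7.1.** *If $\delta$ is small enough, the map $\mathcal T^\varepsilon$ of Theorem 5.2 preserves the Morse index and the nullity.*

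The two Hessians differ by a term quadratic in the Jacobi operator. On the negative eigenspaces this term is negligible, because all negative eigenvalues are $O(\delta)$.

*Proof.* Let $[\Xi]=\mathcal T^\varepsilon(x)$, so that $\mu(\Xi)+\varepsilon\le c\delta$. Integrals are taken over one period.

**Step 1.** *The negative eigenvalues are small.*

The Hessian of $\mathcal S$ is
$$\int\Big(\|\nabla_s\alpha-d_A\psi\|^2-2\langle B,[\alpha,\psi]\rangle+\|d_A\alpha\|^2+\langle F_A,[\alpha\wedge\alpha]\rangle-\varepsilon^2\langle\nabla^2H_t(A)\alpha,\alpha\rangle\Big)ds.$$
Since $d_A$ is injective on $0$-forms, the condition $d_A^*\alpha(s)=0$ for all $s$ defines a complement to the gauge directions. On it the Hessian equals $Q(\alpha)+\int\|d_A(\psi-\psi_\alpha)\|^2$, where $\psi_\alpha$ is the minimiser in $\psi$. So the index and nullity of $\Xi$ are those of $Q$.

On this complement $d_A^*\nabla_s\alpha=*[B\wedge*\alpha]$. Hence both terms coupling $\alpha$ and $\psi$ are bounded by $c\delta\|\alpha\|\|d_A\psi\|$. By (6.1) and the Sobolev inequality, the last two terms are bounded by $c\delta\|\alpha\|_1^2\le c'\delta(\|d_A\alpha\|^2+\|\alpha\|^2)$. Therefore
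$$Q(\alpha)\ge\int\Big(\tfrac12\|\nabla_s\alpha\|^2+\tfrac12\|d_A\alpha\|^2-c\delta\|\alpha\|^2\Big)ds.\tag{7.1}$$

Let $J$ be the self-adjoint operator that represents $Q$ in $L^2$. It equals $-\nabla_s^2+d_A^*d_A+d_Ad_A^*$ up to terms of lower order, so it has compact resolvent and smooth eigenforms. By (7.1) its negative eigenvalues lie in $[-c\delta,0)$. If $\alpha$ lies in the sum of the negative eigenspaces, so does $J\alpha$. Applying (7.1) to $J\alpha$ gives
$$\int\|J\alpha\|_1^2\le c\int\|J\alpha\|^2\le c'\delta\,|Q(\alpha)|.\tag{7.2}$$

Let $\bar Q$ be the Hessian of $\int\mathcal L\,ds$ at $x$, and $\bar J$ its Jacobi operator. By (5.4), $\bar Q(\xi)\ge\int(\frac12|D_s\xi|^2-c\delta|\xi|^2)$. So on the sum of the negative eigenspaces of $\bar J$,
$$\int|\bar J\xi|^2\le c\delta\,|\bar Q(\xi)|.\tag{7.3}$$

**Step 2.** *We pass to phase space.*

Let $\zeta=(\alpha,\beta)$ be a periodic vector field along the orbit in $\mathcal P$, represented with $d_A^*\alpha=0$. Let $\mathcal D\zeta$ be the derivative in the direction $\zeta$ of
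$$\big(\partial_sA-d_A\Psi-B,\ \ \nabla_sB-d_A^*F_A+\varepsilon^2\nabla H_t(A)\big).$$
This pair is the velocity of a path in $\mathcal P$ minus the vector field of the system. It vanishes along the orbit, so $\mathcal D\zeta$ transforms as a tangent vector under $s$-dependent changes of coordinates. We write $|\cdot|_{L^2}$ for the $L^2$-norm in $s$ with values in $T\mathcal P$.

By (5.5), the Hessian $\mathcal Q$ of $\oint\Theta$ is
$$\mathcal Q(\zeta,\zeta')=\int d\lambda(\zeta',\mathcal D\zeta)\,ds.\tag{7.4}$$
For a loop $A$, let $\Psi_A$ minimise $\mathcal S(A+\Psi ds)$. Then
$$\oint\Theta=\mathcal S(A+\Psi_Ads)-\tfrac12\int\|\partial_sA-d_A\Psi_A-B\|^2 .$$
Taking Hessians gives
$$0\le Q(\alpha)-\mathcal Q(\zeta)\le c|\mathcal D\zeta|_{L^2}^2.\tag{7.5}$$
Each $\alpha$ has a unique lift $\zeta_\alpha=(\alpha,\nabla_s\alpha-d_A\psi_\alpha)$ for which the first component of $\mathcal D\zeta_\alpha$ vanishes. It satisfies $\mathcal D\zeta_\alpha=(0,-J\alpha)$ and $\mathcal Q(\zeta_\alpha)=Q(\alpha)$.

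The Hamiltonian $K$ has corresponding objects $\bar{\mathcal D}$ and $\bar{\mathcal Q}$. Since $K$ is uniformly convex in the momentum, a field $\bar\zeta$ with base component $\xi$ satisfies
$$0\le\bar Q(\xi)-\bar{\mathcal Q}(\bar\zeta)\le c|\bar{\mathcal D}\bar\zeta|^2_{L^2}.\tag{7.6}$$
The linearised Legendre transform gives a lift $\bar\zeta_\xi$ with $\bar{\mathcal D}\bar\zeta_\xi=(0,-\bar J\xi)$ and $\bar{\mathcal Q}(\bar\zeta_\xi)=\bar Q(\xi)$. Finally, (5.6) and the conjugacy of the flows give
$$\mathcal Q(\Phi_*\bar\zeta)=\bar{\mathcal Q}(\bar\zeta),\qquad\mathcal D\Phi_*=\Phi_*\bar{\mathcal D}.\tag{7.7}$$

**Step 3.** *There is a linear map $\zeta\mapsto\bar\zeta$ such that*
$$|\zeta-\Phi_*\bar\zeta|_{L^2}+|\bar{\mathcal D}\bar\zeta|_{L^2}\le c|\mathcal D\zeta|_{L^2},\qquad|\mathcal Q(\zeta)-\bar{\mathcal Q}(\bar\zeta)|\le c|\mathcal D\zeta|_{L^2}^2.\tag{7.8}$$

In the coordinates $(m,w)$ of (5.3), write $\zeta=(\hat m,\hat w)$, and define $\bar\zeta$ by $\Phi_*\bar\zeta=(\hat m,0)$. Along the orbit $w=0$. So the $w$-component of $\mathcal D\zeta$ is
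$$D_s\hat w-\Lambda\hat w-(\partial_w\tilde N)\hat w,\qquad|\partial_w\tilde N|\le c\delta .$$
Lemma 4.1(1) gives $|\hat w|_{L^2}\le c|\mathcal D\zeta|_{L^2}$. The $m$-component of $\mathcal D\zeta$ is $\Phi_*\bar{\mathcal D}\bar\zeta-(\partial_uf)\hat w$. This proves the first estimate. The second follows from it, from (7.4) and (7.7), and from
$$\mathcal Q(\zeta)-\bar{\mathcal Q}(\bar\zeta)=\mathcal Q(\zeta+\Phi_*\bar\zeta,\ \zeta-\Phi_*\bar\zeta).$$

**Step 4.** *Conclusion.*

By (7.7) and (7.8), $\Phi_*$ maps $\ker\bar{\mathcal D}$ isomorphically onto $\ker\mathcal D$. These kernels are isomorphic to $\ker\bar J$ and $\ker J$, so the nullities agree.

Let $\xi\ne0$ lie in the negative space of $\bar J$, and let $\alpha$ be the base component of $\Phi_*\bar\zeta_\xi$. By (7.5), (7.7) and (7.3),
$$Q(\alpha)\le\bar Q(\xi)+c\int|\bar J\xi|^2\le(1-c'\delta)\bar Q(\xi)<0.$$
The map $\xi\mapsto\alpha$ is linear, so $\operatorname{index}Q\ge\operatorname{index}\bar Q$.

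Conversely, let $\alpha\ne0$ lie in the negative space of $J$. Apply Step 3 to $\zeta_\alpha$, and let $\xi$ be the base component of $\bar\zeta$. By (7.6), (7.8) and (7.2),
$$\bar Q(\xi)\le Q(\alpha)+c\int\|J\alpha\|_1^2\le(1-c'\delta)Q(\alpha)<0.$$
Hence $\operatorname{index}\bar Q\ge\operatorname{index}Q$. ∎

## 8. Proof of the main theorem

In this section a dot denotes $\partial_t$.

*Proof of Theorem 1.1.* Fix a small $\delta$ for which Theorems 5.2 and 7.1 hold. Write $\mathcal L=\frac12|v|^2-\varepsilon^2H_t+\mathcal R$, so that $\mathcal R=O_4$. Let $\chi$ equal $1$ near $[0,1]$ and $0$ on $[2,\infty)$, and put
$$L^\varepsilon(t,x,v)=\tfrac12|v|^2-H_t(x)+\varepsilon^{-2}\chi(\varepsilon|v|/\delta)\,\mathcal R(t,x,\varepsilon v,\varepsilon).$$
For $\varepsilon|v|\le\delta$, the estimate (1.2) is Taylor's formula applied to (5.4). For $\varepsilon|v|\ge\delta$ it holds because $\varepsilon^2|v|^4\le\delta^{-2}\varepsilon^4|v|^6$, with a constant that depends on the now fixed $\delta$.

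Consider the last summand of $L^\varepsilon$ for $\varepsilon\le\delta$. Its $j$-th $v$-derivative is at most $c\delta^2(1+|v|)^{2-j}$ for $j\le2$, and its $t$-derivative is at most $c\delta^2(1+|v|)^2$. So $L^\varepsilon$ is uniformly convex. Both $L^\varepsilon$ and $\mathsf E=v\cdot\partial_vL^\varepsilon-L^\varepsilon$ lie between $\frac14|v|^2-c$ and $|v|^2+c$.

Along an extremal, $|\dot{\mathsf E}|=|\partial_tL^\varepsilon|\le c(1+|\dot x|^2)$. For $x\in\mathrm{Crit}^b_{L^\varepsilon}$, Gronwall's inequality therefore gives
$$\sup_t|\dot x|^2\le c\big(1+\inf_t|\dot x|^2\big)\le c'\big(1+\max(b,0)\big).\tag{8.1}$$

Let $b\le e/\varepsilon$. By (8.1) the speed of $s\mapsto x(\varepsilon s)$ is $O(\sqrt\varepsilon)$, which is below $\delta$ for small $\varepsilon$. So this path is an extremal of $\mathcal L$, and its action is $\varepsilon\int_0^1L^\varepsilon dt$. By Theorem 5.2, $\mathcal T^\varepsilon$ is defined and injective on $\mathrm{Crit}^b_{L^\varepsilon}$, preserves the critical value, and satisfies (1.3). By Theorem 7.1 it preserves index and nullity.

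Since $e<e_0$, Theorem 6.2 shows that for small $\varepsilon$ every element of $\mathrm{Crit}^{e/\varepsilon}_{\mathcal{YM}^{\varepsilon,H}}$ has $\mu\le\delta'$. So $\mathcal T^\varepsilon$ is surjective by Theorem 5.2. ∎

**Corollary 8.1** (Janner [6]). *Let $b$ be a regular value of $E^H$, and suppose that all elements of $\mathrm{Crit}^b_{E^H}$ are nondegenerate. For small $\varepsilon$ they correspond bijectively to the gauge classes in $\mathrm{Crit}^b_{\mathcal{YM}^{\varepsilon,H}}$. Corresponding elements have the same index and are at distance $O(\varepsilon^2)$ in the sense of (1.3).*

*Proof.* By (8.1) all orbits in question stay in a fixed compact subset of $T\mathcal M$. By (1.2), on compact sets the time-one map of $L^\varepsilon$ is $O(\varepsilon^2)$-close in $C^1$ to that of $\frac12|v|^2-H_t$. Nondegenerate fixed points persist uniquely, and by compactness there are no others with action at most $b$. The Hessians converge as forms on $W^{1,2}$, so the indices agree. Now apply Theorem 1.1. ∎

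The correction term in (1.2) cannot be dropped in the degenerate case.

**Proposition 8.2.** *Let $g\ge2$. There are an admissible $H$ and a perturbed geodesic that is not the uniform limit of perturbed Yang–Mills connections of bounded energy along any sequence $\varepsilon\to0$.*

*Proof.* In (2.4) take $a=0$, and let $\eta\ne0$ be independent of $t$ and vanish at some point. All constant loops are perturbed geodesics. By (2.5) and (1.1),
$$W(x):=\tfrac12\|\omega(x,0)\|^2=\tfrac12\|\Delta^{-1}\eta(x)\|^2 .$$
This function is not constant. Choose $x_0$ with $dW(x_0)\ne0$.

If $x_0$ were such a limit, Theorem 1.1 would give closed extremals $x$ of $L^\varepsilon$ with bounded speed converging uniformly to $x_0$. In a chart, (1.2) gives $|\ddot x|\le c(|\dot x|^2+\varepsilon^2)$, so $\dot x\to0$ uniformly. Since $\int_0^1\dot x=0$, the same inequality then gives $\dot x=O(\varepsilon^2)$. Integrating the Euler–Lagrange equation over a period yields
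$$0=\int_0^1\partial_xL^\varepsilon\,dt=-\varepsilon^2dW(x_0)+o(\varepsilon^2),$$
a contradiction. ∎

## 9. Sharpness of the energy bound

*Proof of Theorem 1.2(1) and (2).* Lemma 6.3 gives $e_0>0$. Let $H=0$. By Theorem 6.2 it suffices to find $e_1<\infty$, periods $T_\nu\to\infty$, and Yang–Mills connections on $Y_{T_\nu}$ with energy at most $e_1$ and with $\mu$ bounded away from $0$.

Let $\mathcal X$ be the space of smooth connections on $P\times S^1$. The Yang–Mills energy for the metric of $Y_T$ is
$$\mathcal S_T=T^{-1}\mathcal K+T\mathcal V,\qquad\mathcal K=\tfrac12\int_0^1\|\partial_tA-d_A\Psi\|^2dt,\quad\mathcal V=\tfrac12\int_0^1\|F_A\|^2dt .$$

**Step 1.** *For some $n\ge1$ we have $\pi_n(\mathcal A_0(P))\ne0$.*

Otherwise the connected space $\mathcal A_0(P)$ is weakly contractible, and $\mathcal M$ is a classifying space for $\mathcal G_0(P)$. A reduction of $P$ to $\mathbf{SO}(2)$ gives a circle in $\mathcal G_0(P)$, and evaluation at a point maps this circle isomorphically onto $\mathbf{SO}(2)\subset\mathbf{SO}(3)$. So $B\mathbf{SO}(2)\to B\mathbf{SO}(3)$ factors through $\mathcal M$ up to homotopy. This is impossible, because $p_1$ pulls back to a class that is not nilpotent.

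Represent a non-zero element of $\pi_n$ by a smooth family $\Gamma_0:S^{n-1}\to\mathcal X$ of loops of flat connections, with $\Psi=0$, all equal to a fixed $A_*$ near $t=0$. This family is not null-homotopic among free loops in $\mathcal A_0(P)$, because the evaluation map of the free loop space has a section. On it $\mathcal S_T\le c/T$. Define
$$\mathfrak m(T)=\inf_\Gamma\ \max_{D^n}\ \mathcal S_T\circ\Gamma,$$
where $\Gamma:D^n\to\mathcal X$ ranges over the continuous extensions of $\Gamma_0$. Since $\mathcal S_{T'}\le\max(T'/T,T/T')\mathcal S_T$, the function $\mathfrak m$ is continuous.

**Step 2.** *There are constants with $0<e'\le\mathfrak m(T)\le e_1$ for all large $T$.*

For the upper bound, traverse the loops of $\Gamma_0$ in $s$-time $T'$ and stay at $A_*$ for the remaining time. Decrease $T'$ from $T$ to $1$, and then contract the loops linearly to $A_*$. The energy along this null-homotopy is bounded independently of $T$.

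For the lower bound, let $\Xi^\tau$ be the heat flow on $Y_T$ starting at $\Xi$, and put $Z^\tau=d^*_{\Xi^\tau}F_{\Xi^\tau}$. Then $\frac d{d\tau}\mathcal S_T=-\|Z\|^2_{L^2}$ and $d_\Xi^*Z=0$. Moreover $\partial_\tau Z+d_\Xi^*d_\Xi Z$ is bilinear in $F_\Xi$ and $Z$. For $\mathcal S_T(\Xi)\le e_1+1$, the Weitzenböck formula gives
$$\tfrac12\tfrac d{d\tau}\|Z\|_{L^2}^2\le-\|\nabla_\Xi Z\|_{L^2}^2+c\|Z\|_{L^2}^2+c\|F_\Xi\|_{L^2}\|Z\|_{L^4}^2\le c'\|Z\|_{L^2}^2 .$$
The last step uses $\|Z\|_{L^4}^2\le c\|Z\|_{L^2}^{1/2}\|Z\|_{W^{1,2}}^{3/2}$. Hence, uniformly in $T$ and for $0\le\tau\le1$,
$$\|Z^\tau\|_{L^2}\le c\|Z^0\|_{L^2},\qquad\|Z^1\|_{L^2}^2\le c\big(\mathcal S_T(\Xi)-\mathcal S_T(\Xi^1)\big).\tag{9.1}$$

Given $\Gamma$, let $\Gamma'$ be the extension of $\Gamma_0$ formed by the flowed disc $\Gamma^1$ and the collar $(\Gamma_0^\tau)_{0\le\tau\le1}$. On $\Gamma_0$ we have $\|F_\Xi\|_{L^2}+\|Z\|_{L^2}\le cT^{-1/2}$. Suppose that $\mathcal S_T\circ\Gamma<e'\le1$. Then (9.1) and Lemma 6.1 give
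$$\sup_s\|F_{A(s)}\|\le c\big(\sqrt{e'}+T^{-1/2}\big)\quad\text{on all of }\Gamma'.$$
If $e'$ is small and $T$ is large, the retraction $A\mapsto A_0$ of Lemma A.1 turns $\Gamma'$ into a null-homotopy of $\Gamma_0$ through loops of flat connections. This contradicts Step 1.

**Step 3.** *For large $T$ there is a Yang–Mills connection $\Xi$ on $Y_T$ with $\mathcal S_T(\Xi)=\mathfrak m(T)$ and*
$$\limsup_{\theta\downarrow0}\frac{\mathfrak m(T+\theta)-\mathfrak m(T)}\theta\le\partial_T\mathcal S_T(\Xi)=\frac1{2T}\int_0^T\big(\|F_A\|^2-\|B\|^2\big)ds.\tag{9.2}$$

Let $\theta_i\downarrow0$ realise the limit superior. Choose $\Gamma_i$ with $\mathcal S_T\circ\Gamma_i\le\mathfrak m(T)+\theta_i^2$, and form $\Gamma_i'$ with the flow on $Y_T$. It contains a connection $\Xi_i$ with $\mathcal S_{T+\theta_i}(\Xi_i)\ge\mathfrak m(T+\theta_i)$.

The collar has energy $O(1/T)<e'$, so $\Xi_i$ lies in the flowed disc. By the continuity of $\mathfrak m$ we have $\mathcal S_T(\Xi_i)\to\mathfrak m(T)$. The energy lost along the flow line ending at $\Xi_i$ therefore tends to $0$, and (9.1) gives $\|d_{\Xi_i}^*F_{\Xi_i}\|_{L^2}\to0$.

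By Lemma 6.1 and (U), a subsequence converges modulo gauge to a Yang–Mills connection $\Xi$, with the curvatures converging strongly in $L^2$. Hence $\mathcal K$ and $\mathcal V$ converge. Now (9.2) is the limit of
$$\frac{\mathfrak m(T+\theta_i)-\mathfrak m(T)}{\theta_i}\le\frac{\mathcal S_{T+\theta_i}(\Xi_i)-\mathcal S_T(\Xi_i)}{\theta_i}+\theta_i .$$

**Step 4.** *For these connections, $\mu$ does not tend to $0$ as $T\to\infty$.*

Suppose it does. Since $H=0$, they solve (3.3) with $\varepsilon=0$, and for large $T$ they lie on the centre manifold. There $\|F_A\|\le c|v|^2$ and $|v|\le\|B\|$, so $\|F_A\|^2\le\frac13\|B\|^2$. The right side of (9.2) is then at most $-\mathfrak m(T)/(2T)$. So the continuous function $T^{1/2}\mathfrak m(T)$ is eventually non-increasing, which contradicts $\mathfrak m\ge e'$. ∎

*Proof of Theorem 1.2(3).* Let $A_\infty(s)$ be a non-flat Yang–Mills connection on the cylinder with $\Psi=0$ and energy less than $e$. Let $A_\pm$ be its limits from Lemma 6.3, and put $x_\pm=[A_\pm]$. We close it up by slow paths of flat connections. To work with a single $H$ for infinitely many $\varepsilon$, we use a different slow path for each.

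In this proof $B=\partial_tA-d_A\Psi$, so the equations are
$$d_A^*B=0,\qquad\nabla H_t(A)=\varepsilon^{-2}d_A^*F_A-\nabla_tB.\tag{9.3}$$
If the first equation holds, the right side of the second lies in $\ker d_A^*$.

**Step 1.** *The slow paths.*

Choose embedded arcs $c_\pm:[-1,1]\to\mathcal M$ with $c_\pm(0)=x_\pm$. Take them equal if $x_+=x_-$ and disjoint otherwise. Choose an isotopy of embedded arcs $c_t$, $t\in[-\frac14,\frac54]$, with $c_t=c_+$ for $t\le\frac13$ and $c_t=c_-$ for $t\ge\frac23$.

Choose disjoint intervals $I_\nu=[t_\nu-3\tau_\nu,t_\nu+3\tau_\nu]\subset(0,\frac18)$ that accumulate only at $0$. If the numbers $\theta_\nu>0$ decrease fast enough to $0$, there is a smooth function $\theta:S^1\to[0,\frac14]$ with $\theta=\theta_\nu$ on $I_\nu$. Consider the paths
$$x_r(t)=c_t(\theta(t)-r),\qquad|r|\le\tfrac12 .$$
Lift them to flat connections, with $\Psi$ determined by $d_A^*B=0$.

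There is a perturbation $H^0$ of the form (2.4) for which all these lifts solve (9.3) on $[0,\frac98]$, for every $\varepsilon$. Indeed, by (2.5) the requirement $\nabla H^0_t=-\nabla_tB$ prescribes $\eta_t$ and the covector $da_t$ along the arc $r\mapsto x_r(t)$. Integrate this covector along the arc from $r=0$. Extend $a_t$ affinely and $\eta_t$ by parallel transport in the normal directions, and cut off.

If $c_+=c_-$, the data are periodic in $t$. Otherwise the arcs at the times $t$ and $t+1$ are disjoint, and we also cut off in $t$. The construction is linear in the data at each time, so $H^0_t=0$ for $t\in I_\nu$.

The $\nu$-th slow path is $x_{\theta_\nu}$ on $[t_\nu,t_\nu+1]$. Modulo $1$, it rests at $x_-$ on the left half of $I_\nu$ and at $x_+$ on the right half. For $\nu'\ne\nu$, the $\nu'$-th path rests during $I_\nu$ at one of the points $c_\pm(\theta_\nu-\theta_{\nu'})$. All these points lie outside some neighbourhood $U_\nu$ of $\{x_-,x_+\}$.

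**Step 2.** *Gluing.*

Since $\mathcal G_0(P)$ is connected, we can lift the $\nu$-th path so that it equals $A_\pm$ on the two halves of $I_\nu$. With $\chi$ as in Section 8, replace it on $I_\nu$ by
$$A(t)=A_\pm+\chi\Big(\frac{|t-t_\nu|}{\tau_\nu}\Big)\Big(A_\infty\Big(\frac{t-t_\nu}\varepsilon\Big)-A_\pm\Big),\qquad\pm(t-t_\nu)\ge0 .$$
Put $\Psi=0$ for $|t-t_\nu|\le\tau_\nu$, and determine it by $d_A^*B=0$ elsewhere. For small $\varepsilon$ this is a smooth connection $\Xi_\nu$ on $P\times S^1$.

On $I_\nu$, the right side of the second equation of (9.3) is supported in $\tau_\nu\le|t-t_\nu|\le2\tau_\nu$. By Lemma 6.3, on this set both it and $A-A_\pm$ tend to $0$ in $C^\infty$ as $\varepsilon\to0$.

By (2.5), this right side is the gradient along $A(t)$ of a perturbation $H^\nu$ of the form (2.4), with data supported in $I_\nu\times U_\nu$. To construct it, take $\eta_t$ constant and $a_t$ linear in fixed trivialisations at $x_\pm$, and multiply by a fixed cut-off function. These data tend to $0$ in $C^\infty$ as $\varepsilon\to0$.

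**Step 3.** *Summation.*

Choose $\varepsilon_\nu\to0$ so fast that the data of $H^\nu$ have $C^\nu$-norm at most $2^{-\nu}$. We also require $\varepsilon_\nu\mathcal{YM}^{\varepsilon_\nu,0}(\Xi_\nu)$ to be within $1/\nu$ of the energy of $A_\infty$. Then $H=H^0+\sum_{\nu\ge1}H^\nu$ has the form (2.4), so it is admissible.

By Step 1, $H^{\nu'}$ vanishes near $\Xi_\nu$ for every $\nu'\ge1$ with $\nu'\ne\nu$. Hence $\Xi_\nu$ solves (9.3) for $H$ and $\varepsilon_\nu$. Since $H$ is bounded, $\mathcal{YM}^{\varepsilon_\nu,H}(\Xi_\nu)\le e/\varepsilon_\nu$ for large $\nu$.

Finally, Lemma 6.3 gives $s_0$ with $F_{A_\infty(s_0)}\ne0$. We may assume $\varepsilon_\nu|s_0|\le\tau_\nu$. Then every $\Xi_\nu$ has $A_\infty(s_0)$ as a slice, so the correspondence fails at the level $e$. ∎

## Appendix A. Estimates on the surface

The following is a variant of [3, Lemma 8.2].

**Lemma A.1.** *There are $\delta_0,c>0$ such that every $A\in\mathcal A^{j,2}(P)$, $j\ge1$, with $\|F_A\|<\delta_0$ can be written uniquely as $A=A_0+*d_{A_0}\gamma$, with $A_0$ flat and $\|\gamma\|_2\le c\delta_0$. The pair $(A_0,\gamma)\in\mathcal A^{j,2}\times W^{j+1,2}$ depends smoothly and equivariantly on $A$. Moreover $\|\gamma\|_2\le c\|F_A\|$, and $\|\gamma\|_3\le c\|F_A\|_1$ if $j\ge2$.*

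*Proof.* By (2.1), the derivative of $(A_0,\gamma)\mapsto A_0+*d_{A_0}\gamma$ at $\gamma=0$ is an isomorphism $\ker d_{A_0}\oplus W^{2,2}\to W^{1,2}$. The gauge action is proper and $\mathcal M$ is compact. So the inverse function theorem gives an invariant tubular neighbourhood of the flat connections in $\mathcal A^{1,2}(P)$.

This neighbourhood contains all connections with small curvature. Indeed, if $\|F_{A_\nu}\|\to0$, then by (U) a subsequence converges weakly, modulo gauge, to a flat connection. In the relative Coulomb gauge the convergence is strong in $W^{1,2}$.

The estimates and the higher regularity follow from the elliptic equation
$$*F_A=-\Delta\gamma+\tfrac12{*[d_0\gamma\wedge d_0\gamma]}.$$
For $i=0,1$ its quadratic term is bounded in $W^{i,2}$ by $c\|\gamma\|_2\|\gamma\|_{i+2}$, so it can be absorbed. By elliptic regularity, the derivative of the parametrisation is an isomorphism in each higher Sobolev class. This gives the smooth dependence for all $j$. ∎
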